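# Sharp Bounds on the Jumps of Factor Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factor complexity $p(n)$ of an infinite word counts its distinct factors of length $n$, and much of the structure of the word is governed by the jumps $s(n)=p(n+1)-p(n)$. Cassaigne proved in 1996 that $p(n)\le Kn$ forces $s(n)=O(K^3)$, and that $p(n)=O(n^\alpha)$ forces $s(n)=O(n^{3\alpha-3})$. Recent counterexamples show that the natural guess $s(n)=O(n^{\alpha-1})$ is false and that $p(n+1)/p(n)$ can fail to tend to $1$ under polynomial complexity. They leave open how large a jump can be. In this paper, we answer this question in three settings. If $p(n)\le Kn$, the largest possible jump is $K\log_2K+(\tfrac12+o(1))K\log_2\log_2K$. If $p(n)=O(n^\alpha)$ with $\alpha>1$, its order is $n^{\alpha-1}\log n$. Finally, $p(n)=O(n^3)$ implies $p(n+1)/p(n)\to1$, and this implication fails when $n^3$ is multiplied by any function tending to infinity. The upper bounds use an injection resembling the one with which Nishimoto and Tabei bounded the width of the Weiner-link tree.

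## 1 Introduction

Counting the distinct factors of a word is a basic problem in combinatorics on words, symbolic dynamics, and text compression. Many applications depend less on the number $p(n)$ of factors of length $n$ than on the difference $s(n)=p(n+1)-p(n)$, which counts the branchings among them. Bounds on $s$ underlie the $S$-adic representation of minimal subshifts of linear complexity [6] and decompositions of their languages [4]. The same quantity governs the local shape of Rauzy graphs [10] and the memory needed to enumerate repeats breadth-first [11]. It is therefore important to know how large $s(n)$ can be when only an upper bound on $p$ is available.

Cassaigne [2] proved Ferenczi's conjecture that linear complexity implies bounded $s$. For $p(n)\le Kn$ over a fixed alphabet, his bound is $O(K^3)$. He also showed that $p(n)=O(n^\alpha)$ implies $s(n)=O(n^{3\alpha-3})$, and asked whether $O(n^{\alpha-1})$ holds (see [7, Question 1.1]). Greenfeld, Moreira, and Zelmanov [8] showed that $s(n)$ need not be $O(p(n)/n)$. Greenfeld, Leemann, Moreira, and Zelmanov [7] then answered the question about $n^{\alpha-1}$ in the negative. This leaves the problem of finding the correct bound.

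A related problem is to decide when $p(n+1)/p(n)$ tends to $1$. Leemann et al. [10] showed that, for aperiodic subshifts of subexponential complexity, this condition is equivalent to Benjamini–Schramm convergence of the Rauzy graphs to the line. Cassaigne's estimate gives the condition for exponents $\alpha<4/3$, whereas [7] gives a counterexample of polynomial complexity.

Branchings have been studied separately in compressed string processing. Nishimoto and Tabei [11] proved that every level of the *Weiner-link tree* of a finite string has at most $r$ nodes, where $r$ is the number of runs in its Burrows–Wheeler transform (BWT). Their proof moves each branching of a level to the left until it reaches a run boundary, and observes that this map is injective. Kempa and Kociumaka [9] proved that the number of irreducible LCP values in any range $[\ell,2\ell)$ is $O(\delta\log\delta)$, where $\delta=\max_m p(m)/m$.

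*Contribution.* We carry the width question of [11] over to infinite words, where no finite $r$ is available, and answer it with a similar injection and a potential function. Logarithms are to base 2, and we write
$$F(K)=K\log K+\tfrac12K\log\log K+11K\qquad(K\ge2).$$
We obtain three results, summarized in Table 1.

1. If $p(m)\le Km$ for $n\le m\le2n$, then $s(n)\le F(K+1)$ over every finite alphabet. Both leading terms are attained by uniformly recurrent binary words.
2. If $p(n)=O(n^\alpha)$ with $\alpha>1$, then $s(n)=O(n^{\alpha-1}\log n)$. This order is attained for every $\alpha>1$.
3. If $p(n)=O(n^3)$, then $p(n+1)/p(n)\to1$. For every $\omega(n)\to\infty$, there is a counterexample with $p(n)=O(n^3\omega(n))$.

Three ingredients of Section 3 come from [9, Section 3]: charging a branching to all shifts of a window, measuring subtrees in a trie of factors, and treating periodic factors separately. The orders of magnitude of the upper bounds in items 1 and 2 can also be extracted by combining the arguments of [9] and [11], although we have not seen this recorded. The existence of polynomial counterexamples in items 2 and 3 is due to [7]. What we add is the exact two-term bound in item 1, the matching of upper and lower bounds in item 2, and the exact threshold in item 3.

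**Table 1.** Consequences of an upper bound on $p$.

| Problem | Previous guarantee [2] | This paper | Optimality |
|---|---|---|---|
| $s(n)$ when $p(n)\le Kn$ | $O(K^3)$ | $K\log K+\frac12K\log\log K+O(K)$ | up to $O(K\log\log\log K)$ |
| $s(n)$ when $p(n)=O(n^\alpha)$, $\alpha>1$ | $O(n^{3\alpha-3})$ | $O(n^{\alpha-1}\log n)$ | up to a constant factor |
| Bound on $p$ forcing $p(n+1)/p(n)\to1$ | $O(n^\alpha)$, $\alpha<4/3$ | $O(n^3)$ | fails for $O(n^3\omega(n))$ |

Section 2 fixes notation. Section 3 proves the upper bound on $s$, and Section 4 proves convergence under cubic complexity. Section 5 gives the matching constructions, two of which are analyzed in the appendices. No proof relies on an external theorem.

## 2 Preliminaries

All alphabets are finite, and $\sigma$ denotes the alphabet size. For a finite word $w$, let $w[i]$ be its $i$-th letter and $\mathrm{suf}_j(w)$ its suffix of length $j$. A positive integer $\pi$ is a *period* of $w$ if $w[i]=w[i+\pi]$ whenever both letters exist.

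For a finite or infinite word $x$, let $p_x(n)$ be the number of its distinct factors of length $n$, and let $s_x(n)=p_x(n+1)-p_x(n)$. Infinite words are one-sided. An infinite word is *recurrent* if every factor occurs infinitely often, and *uniformly recurrent* if every factor recurs with bounded gaps.

### 2.1 Extendable languages

A nonempty set $L$ of finite words is an *extendable language* if it is closed under taking factors and each of its words extends, within $L$, by a letter on the left and by a letter on the right. The language of a two-sided subshift is an example.

Let $L_n$ be the set of words of length $n$ in $L$, let $p(n)=|L_n|$, and let $s(n)=p(n+1)-p(n)$. Let $d^+(w)$ and $d^-(w)$ count the letters $c$ with $wc\in L$ and $cw\in L$, respectively. Then
$$s(n)=\sum_{w\in L_n}\bigl(d^+(w)-1\bigr)=\sum_{w\in L_n}\bigl(d^-(w)-1\bigr).\tag{1}$$

An infinite word $x$ yields an extendable language by *padding*: take the factors of $\cdots\#\#x$ for a new letter $\#$. This language satisfies
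$$p(n)=p_x(n)+n,\qquad s(n)=s_x(n)+1.\tag{2}$$

### 2.2 Weiner-link tree

A factor $w$ is *right-special* if $d^+(w)\ge2$. Every suffix of a right-special factor is right-special. These factors therefore form a tree, the *Weiner-link tree*, whose edges lead from $w$ to its right-special left extensions $cw$. By (1), level $n$ has at most $s(n)$ nodes. For an infinite binary word $x$, it has exactly $s_x(n)$ nodes.

For example, the periodic word $00010111\,00010111\cdots$ has $p(2)=4$ and $p(m)=8$ for $m\ge3$. All four words of length 2 are right-special, and the tree ends at that level.

## 3 Bounding the width of the Weiner-link tree

In this section, we fix an extendable language $L$ and a length $n\ge1$. We inject the branchings of level $n$ into each of the next $n$ levels by extending them to the left. A potential pays for the images, and these payments telescope across the levels.

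### 3.1 Potential function

For $z\in L$ with $|z|\le n$, let $W(z)\ge1$ be the number of words of $L_n$ with prefix $z$. Fix real numbers $M_0\ge M_1\ge\dots\ge M_n\ge1$, called *caps*, and define
$$\psi_j=\log(4M_j),\qquad \Psi(z)=\min\{\log W(z),\ \psi_{|z|}\}.$$
Thus $0\le\Psi(z)\le\psi_{|z|}$. For $zc\in L$ with $|z|<n$, put
$$\Delta(z,c)=\Psi(z)-\Psi(zc).$$
This is nonnegative because $W(zc)\le W(z)$ and the caps are nonincreasing.

We call $z\in L_j$, with $j<n$, *regular* if at most one letter $c$ with $zc\in L$ satisfies $W(zc)>M_j$.

**Lemma 1.** *Let $z$ be regular, and let $S$ be a set of $d\ge1$ letters $c$ with $zc\in L$. Then $\sum_{c\in S}\Delta(z,c)\ge2(d-1)$.*

*Proof.* Let $j=|z|$. If $W(z)\le4M_j$, then $\Delta(z,c)\ge\log(W(z)/W(zc))$. Since $\sum_{c\in S}W(zc)\le W(z)$, the inequality of arithmetic and geometric means bounds the sum from below by $d\log d$. This is at least $2(d-1)$ for every integer $d\ge1$.

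If $W(z)>4M_j$, then $\Psi(z)=2+\log M_j$. All but at most one $c\in S$ satisfy $\Psi(zc)\le\log M_j$, and hence $\Delta(z,c)\ge2$. ∎

### 3.2 Injection by left extension

For $0\le j<n$, define
$$s_j=\sum_{\substack{u\in L_n\\ \mathrm{suf}_j(u)\text{ regular}}}\bigl(d^+(u)-1\bigr).$$
If every word of length $j$ is regular, then $s_j=s(n)$.

**Lemma 2.** *For every integer $a$ with $0\le a<n$,*
$$2\sum_{j=a}^{n-1}s_j\ \le\ p(n+a)\,\psi_a+\sum_{j=a}^{n-1}s(n+j)\,\psi_j .$$

*Proof.* Define
$$C_j=\sum_{X\in L_{n+j}}\Psi(\mathrm{suf}_j(X))\quad(0\le j\le n),\qquad D_j=\sum_{Xc\in L_{n+j+1}}\Delta(\mathrm{suf}_j(X),c)\quad(0\le j<n),$$
where $c$ denotes a single letter.

For each $uc\in L_{n+1}$, choose a left extension $yuc\in L_{n+j+1}$. This map is injective because $uc$ is the suffix of length $n+1$ of its image. The image contributes $\Delta(\mathrm{suf}_j(u),c)$ to $D_j$, and all terms of $D_j$ are nonnegative. Grouping these contributions by $u$ and applying Lemma 1 gives
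$$D_j\ge2s_j.$$

On the other hand, $\mathrm{suf}_j(X)\,c=\mathrm{suf}_{j+1}(Xc)$. Hence, by (1),
$$D_j=\sum_{X\in L_{n+j}}d^+(X)\,\Psi(\mathrm{suf}_j(X))-C_{j+1}\ \le\ C_j-C_{j+1}+s(n+j)\,\psi_j.$$
Sum over $a\le j<n$, and use $C_a\le p(n+a)\psi_a$ and $C_n\ge0$. ∎

In the example of Section 2.2, take $n=2$ and all caps equal to 4. The words of lengths $0,1,2$ have potentials $2,1,0$, so every $\Delta(z,c)$ equals 1. Thus $D_0=D_1=8=2s(2)$, and the injection loses nothing.

### 3.3 Analysis

We next find caps for which every word is regular.

**Lemma 3.** *Let $z\in L_j$ with $j<n$, and let $b=\lfloor j/2\rfloor$. All but at most one letter $c$ with $zc\in L$ satisfy $W(zc)\le p(n+b)/(b+1)$.*

*Proof.* Suppose that $zc$ has a period $\pi\le b$ and $zc'$ has a period $\pi'\le b$. Then $z$ has both periods and $j+1-\pi-\pi'\ge1$, so
$$c=z[j+1-\pi]=z[j+1-\pi-\pi']=z[j+1-\pi']=c'.$$
Thus, for all but at most one $c$, the word $v=zc$ has no period at most $b$.

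Fix such a $v$. For every $U\in L_n$ with prefix $v$ and every $i\in\{0,\dots,b\}$, choose a word of $L_{n+b}$ in which $U$ starts at position $i+1$. If two pairs $(U,i)$ and $(U',i')$ with $i\ne i'$ gave the same word, then $|i-i'|\le b$ would be a period of $v$. Pairs with $i=i'$ and $U\ne U'$ also give different words. Hence $(b+1)W(v)\le p(n+b)$. ∎

**Theorem 4.** *Let $L$ be an extendable language, $n\ge1$, and $K\ge2$. If $p(m)\le Km$ for all $n\le m\le2n$, then $s(n)\le F(K)$.*

*Proof.* Take $M_j=3Kn/(j+1)$. In Lemma 3, we have $n+b\le3n/2$ and $b+1\ge(j+1)/2$. Thus every word of length less than $n$ is regular, and $s_j=s(n)$ for all $j$.

Summation by parts turns the right side of Lemma 2 into
$$p(2n)\psi_{n-1}+\sum_{j=a+1}^{n-1}p(n+j)(\psi_{j-1}-\psi_j).$$
All coefficients are nonnegative, so we may replace each $p(m)$ by $Km$. Undoing the summation by parts gives
$$2(n-a)s(n)\le K(n+a)\psi_a+K\sum_{j=a}^{n-1}\psi_j\le Kn\psi_a+K\sum_{j=0}^{n-1}\psi_j .\tag{3}$$
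Since $\psi_j=\log(12Kn/(j+1))$ and $n!\ge(n/e)^n$, the last sum is at most $n\log(12eK)$.

Put $\lambda=\log K\ge1$ and $a=\lfloor n/(\lambda+1)\rfloor$. Then $n-a\ge n\lambda/(\lambda+1)$, and
$$\psi_a\le\log\bigl(12K(\lambda+1)\bigr)\le\log(24K\lambda).$$
As $\log(288e)<10$, inequality (3) yields
$$s(n)\le K\Bigl(1+\frac1\lambda\Bigr)\Bigl(\lambda+\tfrac12\log\lambda+5\Bigr)\le K\Bigl(\lambda+\tfrac12\log\lambda+11\Bigr).$$
The last step uses $\frac12\log\lambda+5\le5\lambda$. ∎

**Corollary 5.** *Let $x$ be an infinite word and $T$ a finite word.*

1. *If $K\ge1$ and $p_x(m)\le Km$ for $n\le m\le2n$, then $s_x(n)\le F(K+1)$.*
2. *If $g\ge1$ is nondecreasing and $p_x(m)\le m\,g(m)$ for all $m\ge1$, then $s_x(n)\le F(g(2n)+1)$. In particular, $p_x(n)=O(n^\alpha)$ with $\alpha>1$ implies $s_x(n)=O(n^{\alpha-1}\log n)$.*
3. *Every level of the Weiner-link tree of $T$ has at most $F(\delta+2)$ nodes, where $\delta=\max_{m\ge1}p_T(m)/m$.*

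*Proof.* Item 1 follows from (2) and Theorem 4. Item 2 follows by taking $K=g(2n)$. For item 3, pad $T$ on both sides. This adds at most $2m$ factors of length $m$ and preserves every right-special factor. ∎

## 4 Convergence of $p(n+1)/p(n)$ under cubic complexity

In this section, we apply Lemma 2 with constant caps to prove the following theorem.

**Theorem 6.** *Let $p$ be the complexity of an infinite word or of an extendable language. If $p(n)=O(n^3)$, then $p(n+1)/p(n)\to1$.*

If $s(i)=0$ for some $i$, there is no right-special factor of length $i$ or more, and $p$ is eventually constant. We therefore assume $s(i)\ge1$ for all $i\ge0$, so that $p(n)\ge n+1$. By (2), padding an infinite word then at most doubles $p$ and does not decrease $s$. It thus suffices to prove $s(n)/p(n)\to0$ for extendable languages.

We work with the second difference $s'(m)=s(m+1)-s(m)$. For $w\in L$, let $d(w)$ be the number of pairs of letters $(c,c')$ with $cwc'\in L$, and put
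$$\mu(w)=d(w)-d^-(w)-d^+(w)+1.$$
Summing each term over $L_m$ gives Cassaigne's formula [3],
$$s'(m)=\sum_{w\in L_m}\mu(w).$$
Since $d(w)\le d^-(w)d^+(w)$ and $d^+(w)\ge1$, we have the two bounds
$$\mu(w)\le\bigl(d^-(w)-1\bigr)\bigl(d^+(w)-1\bigr),\qquad \mu(w)\le\sum_{c:\,cw\in L}\bigl(d^+(cw)-1\bigr).\tag{4}$$

**Lemma 7.** *For $0\le j\le m$ and $Z\subseteq L_j$,*
$$\sum_{\substack{w\in L_m\\ \mathrm{suf}_j(w)\in Z}}\mu(w)\ \le\ s(m-j)\sum_{z\in Z}\bigl(d^+(z)-1\bigr).$$
*In particular, $s'(m)\le s(m-j)\,s(j)$.*

*Proof.* Write $w=vz$ with $|z|=j$. Then $d^-(w)\le d^-(v)$ and $d^+(w)\le d^+(z)$. Apply the first bound in (4), extend the sum to all pairs $(v,z)\in L_{m-j}\times Z$, and use (1). ∎

**Lemma 8.** *For every $n\ge1$ and every real $R\ge1$,*
$$s'(n-1)\ \le\ \frac{16\sigma\,p(n)^2}{Rn^2}+\frac{2\,p(2n)\log(4R)}{n}.$$

*Proof.* Use the definitions of Section 3 with every cap equal to $R$. Let $t_j$ be the number of words of $L_j$ that are not regular.

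The words $z$ with $W(z)>R$ form a subtree of the trie of $L_n$. This subtree has at most $p(n)/R$ leaves, and the words that are not regular are exactly its branching nodes. Together with Lemma 2 for $a=0$, this gives
$$\sum_{j<n}t_j\le\frac{p(n)}R,\qquad \sum_{j<n}s(n-1-j)\le p(n),\qquad \sum_{j<n}s_j\le\tfrac12\,p(2n)\log(4R).$$
In each sum, fewer than $n/4$ terms exceed $4/n$ times the stated bound. Hence some $j<n$ satisfies
$$t_j\le\frac{4p(n)}{Rn},\qquad s(n-1-j)\le\frac{4p(n)}n,\qquad s_j\le\frac{2p(2n)\log(4R)}n .$$

Split $\sum_{w\in L_{n-1}}\mu(w)$ according to whether $\mathrm{suf}_j(w)$ is regular. By Lemma 7, the words whose suffix is not regular contribute at most $\sigma t_j\,s(n-1-j)$. By the second bound in (4) and the identity $\mathrm{suf}_j(cw)=\mathrm{suf}_j(w)$, the other words contribute at most $s_j$. ∎

*Proof of Theorem 6.* We first show that
$$\limsup_{n\to\infty}\frac{s'(n-1)}{p(n)}\le0.\tag{5}$$

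Suppose that $\sum_i1/s(i)$ diverges. Lemma 7 gives $s'(n-1)/s(j)\le s(n-1-j)$ for every $j<n$. Summing over $j$, we obtain
$$s'(n-1)\sum_{j<n}\frac1{s(j)}\le p(n),$$
and (5) follows.

Suppose instead that $\sum_i1/s(i)$ converges. The Cauchy–Schwarz inequality gives
$$\frac{n^2}4\le p(n)\sum_{i=\lfloor n/2\rfloor}^{n-1}\frac1{s(i)},$$
so $\kappa=p(n)/n^2$ tends to infinity. For large $n$, Lemma 8 with $R=\kappa^2$ yields
$$\frac{s'(n-1)}{p(n)}\le\frac{16\sigma}{\kappa}+\frac{2p(2n)}{n^3}\cdot\frac{\log(4\kappa^2)}{\kappa}.$$
The right side tends to $0$ because $p(2n)=O(n^3)$. This proves (5).

Now fix $k\ge1$. Since $p$ is nondecreasing, (5) gives $s(n-i)\ge s(n)-o(p(n))$ for $1\le i\le k$. Hence
$$p(n)\ge\sum_{i=1}^ks(n-i)\ge k\,s(n)-o(p(n)).$$
Thus $\limsup s(n)/p(n)\le1/k$ for every $k$. ∎

The divergent case does not use the cubic hypothesis. Consequently, $p(n+1)/p(n)\to1$ also holds whenever $\liminf p(n)/n^2<\infty$, however large $p$ is at other lengths.

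## 5 Matching constructions

We now show that the bounds of Sections 3 and 4 are optimal.

**Theorem 9.** *Let $g\ge4$ be nondecreasing with $\log g(n)=o(n)$. There is a uniformly recurrent binary word $x$ such that $p_x(n)\le n\,g(n)$ for all $n\ge1$, and*
$$s_x(n)\ge\tfrac18\,g(n)\log g(n)$$
*for infinitely many $n$.*

This matches Corollary 5(2) up to a constant factor whenever $g(2n)=O(g(n))$, and in particular for $g(n)=4n^{\alpha-1}$.

**Theorem 10.** *For every sufficiently large $K$, there is a uniformly recurrent binary word $x$ such that $p_x(n)\le Kn$ for all $n\ge1$, and*
$$s_x(n)\ge K\log K+\tfrac12K\log\log K-O(K\log\log\log K)$$
*for infinitely many $n$. The implied constant is absolute.*

Long prefixes of this word show that both leading terms of Corollary 5(3) are also optimal.

**Theorem 11.** *For every function $\omega\ge1$ with $\omega(n)\to\infty$, there is a recurrent binary word $x$ with $p_x(n)=O(n^3\omega(n))$ and $\limsup p_x(n+1)/p_x(n)>1$.*

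Theorems 9 and 10 use the Toeplitz construction, whose complexity was studied in [5]. For a finite binary word $G$ and an infinite binary word $y$, let
$$G\circ y=G\,y[1]\,G\,y[2]\,G\,y[3]\cdots.$$
We call the positions holding the letters of $y$ *holes*.

**Lemma 12.** *Let $x=G\circ y$ and $q=|G|+1$. Then:*

1. *$p_x(qj+i)\le(q-i)\,p_y(j)+i\,p_y(j+1)$ for $j\ge0$ and $0\le i<q$;*
2. *$p_x(m)\le p_G(m)+2m$ for $1\le m\le q$;*
3. *$s_x(qj+q-1)\ge s_y(j)$ for $j\ge0$.*

*Proof.* A window is determined by its starting position modulo $q$ and the factor of $y$ in its holes. A window of length $qj+i$ has $j+1$ holes for $i$ residues and $j$ holes for the others. This proves item 1.

A window of length $m\le q$ either lies inside a copy of $G$ or contains one hole. In the latter case, it is determined by the offset and content of that hole. This proves item 2.

If $u$ is right-special in $y$ and has length $j$, then $G\,u[1]\cdots G\,u[j]\,G$ is right-special in $x$. Distinct $u$ give distinct words, which proves item 3. ∎

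Any sequence $G_1,G_2,\dots$ of nonempty binary words determines words $x^{(k)}$ with $x^{(k)}=G_k\circ x^{(k+1)}$. Put $Q_0=1$ and $Q_k=\prod_{i\le k}(|G_i|+1)$. Then
$$x^{(1)}=H_k\circ x^{(k+1)}$$
for a word $H_k$ of length $Q_k-1$. Every prefix of $x^{(1)}$ therefore recurs periodically, so $x^{(1)}$ is uniformly recurrent.

Below we write $w_t=2^t/t$. This sequence is nondecreasing for $t\ge1$.

*Proof of Theorem 9.* Suppose that $G_1,\dots,G_{k-1}$ have been chosen, and let $Q=Q_{k-1}$. Let $t\ge1$ be the least integer with
$$w_{t+1}+2>g(tQ).$$
It exists because $\log g(n)=o(n)$, and $t\ge2$ because $g\ge4$. Let $G_k$ be a de Bruijn word of order $t$, that is, a word of length $2^t+t-1$ containing every binary word of length $t$. Put $x=x^{(1)}$, $y=x^{(k)}$, and $q=|G_k|+1$.

We have $p_y(j)\le2^j$. For $t\le j\le q$, Lemma 12(2) also gives $p_y(j)\le2^t+2j$. Hence
$$p_y(j)/j\le w_{\min(j,t)}+2\qquad(1\le j\le q).$$
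For $Q\le n<Q_k$, write $n=Qj+i$ with $1\le j<q$ and $0\le i<Q$. Apply Lemma 12(1) to $x=H_{k-1}\circ y$. Together with the minimality of $t$, this gives
$$\frac{p_x(n)}n\le w_{\min(j+1,t)}+2\le g\bigl(\min(j,t-1)\,Q\bigr)\le g(n).$$
These ranges cover all $n\ge1$.

For $n=tQ-1$, Lemma 12(3) gives
$$s_x(n)\ge s_y(t-1)=2^{t-1}=\tfrac14(t+1)\,w_{t+1}.$$
The choice of $t$ implies $w_{t+1}>g(n)/2$, and hence also $t+1>\log g(n)$. Thus $s_x(n)\ge\frac18g(n)\log g(n)$. These values of $n$ tend to infinity with $k$. ∎

Theorems 10 and 11 are proved in Appendices A and B, respectively.

## 6 Conclusion

We determined how large a jump of factor complexity can be under a linear or polynomial bound. We also showed that cubic growth is the exact threshold for forcing $p(n+1)/p(n)\to1$. All three upper bounds rest on injecting one level of the Weiner-link tree into later levels by left extension.

Two finer questions remain. Theorems 4 and 10 leave a gap of $O(K\log\log\log K)$ after the second term. In addition, the word in Theorem 11 is recurrent but not uniformly recurrent, and we have not determined whether the threshold is the same for uniformly recurrent words.

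## Appendix A: Proof of Theorem 10

We combine two types of periodic word, both consisting of binary data separated by long runs. Words of this general form also appear in the lower bounds of [9].

**Building blocks.** For $\beta\ge1$ and $\tau\ge2$, there is a circular binary word of length $\beta2^\tau$ in which every word of length $\tau$ starts exactly once at each residue modulo $\beta$. This is a *perfect necklace* [1]. To obtain one, take the graph on $\{0,1\}^{\tau-1}\times\mathbb Z_\beta$ whose edges shift in one bit and increase the second coordinate by one. The graph is strongly connected and all its in-degrees and out-degrees equal two. An Eulerian circuit gives the necklace.

Cut the necklace into $2^\tau$ groups of $\beta$ *data bits*, and insert the separator $S=10^\ell1$ before each group. Call the result $Z$. Its length is $2^\tau P$, where $P=\ell+\beta+2$. Let $\bar p_Z(m)$ count the factors of length $m$ of $ZZZ\cdots$.

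The *phase* $\varphi$ of a window is its starting position modulo $P$. If $f_\varphi$ is the number of data bits in a window of length $m$ and phase $\varphi$, then $\sum_\varphi f_\varphi=\beta m$. Each phase gives at most $\min\{2^{f_\varphi},2^\tau\}$ words. Windows without data bits are factors of $S$ and give at most three words in total. Hence
$$\bar p_Z(m)\le3+\sum_{\varphi:\,f_\varphi\ge1}\min\{2^{f_\varphi},2^\tau\}.\tag{6}$$

Put $h=\lceil\log\log\log K\rceil$, which is at least 2 for large $K$. We will use finitely many values of $\tau$. Let $\nu$ be a common multiple of them that is sufficiently large in terms of $K$.

**Type A, with parameter $\tau\ge2$.** Take $\beta=1$ and $\ell=\nu/\tau-3$. For $f\ge1$, we have $\min\{2^f,2^\tau\}\le w_\tau f$. Also, $\bar p_Z(m)\le|Z|=w_\tau\nu$. Thus (6) gives
$$\bar p_Z(m)\le w_\tau\min(m,\nu)+3.\tag{7}$$
The $2^{\tau-1}$ words
$$S\,c_1\,S\,c_2\cdots S\,c_{\tau-1}\,S,\qquad c_i\in\{0,1\},$$
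have length $\nu-1$ and are right-special.

**Type B, with parameter $t\ge h$.** Take $\beta=t$, $\tau=t+h$, and $\ell=\nu-\tau-2$, so that $P=\nu-h$. For $f\ge1$,
$$\min\{2^f,2^\tau\}\le w_t\min(f,t)+\begin{cases}2^\tau-2^t&\text{if }f>t,\\0&\text{otherwise.}\end{cases}$$
We have $\sum_\varphi\min(f_\varphi,t)\le t\min(m,\nu)$. A window with $f_\varphi>t$ contains a whole separator and a letter on each side of it. This happens for at most $\max(0,m-\nu+\tau-1)$ phases. Taking $\nu\ge\tau2^\tau+\tau$, we obtain from (6)
$$\bar p_Z(m)\le2^t\min(m,\nu)+(2^h-1)\,2^t\max(0,m-\nu)+m+3.\tag{8}$$

Consider the words $ySy'$, where $y$ and $y'$ are arbitrary binary words with
$$h\le|y|\le t,\qquad |y|+|y'|=\tau-1.$$
They have length $\nu-1$. Since $|y'|<t$, the next letter is a data bit, and the necklace supplies both of its values. The position of the long run of zeros determines $|y|$. We therefore obtain $(t-h+1)2^{t+h-1}$ distinct right-special words.

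In both types, the longest run of zeros in each listed word has length exactly $\ell$. For large $\nu$, different building blocks have different $\ell$, so their lists are disjoint. Each listed word, followed by either letter, occurs in $ZZ$, because $|Z|\ge\nu$.

**Choosing the parameters.** We use the following greedy selection.

**Lemma 13.** *Let $u_{i_0},u_{i_0+1},\dots$ be positive with $4/3\le u_{i+1}/u_i\le2$. Let $R\ge u_{i_0}$, and let $I$ be the largest index with $u_I\le R$. Some $J\subseteq\{i_0,\dots,I\}$ satisfies*
$$\sum_{i\in J}u_i\le R,\qquad \sum_{i\in J}i\,u_i\ge(R-u_{i_0})I-12R.$$

*Proof.* Process $i=I,I-1,\dots,i_0$, taking $i$ whenever $u_i$ fits in the remaining budget. Since $u_{i+1}\le2u_i$, the remainder after step $i$ is less than $u_i$. Thus the selected weights sum to more than $R-u_{i_0}$. Finally,
$$\sum_{i\in J}(I-i)u_i\le R\sum_{k\ge0}k(3/4)^k=12R.\qquad∎$$

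Set
$$K'=K-20\log K,\qquad R_B=\frac{K'}{2^h-1},\qquad R_A=K'-R_B.$$
Choose the type A blocks by Lemma 13 with weights $w_\tau$ for $\tau\ge2$ and budget $R_A$. Choose the type B blocks with weights $2^t$ for $t\ge h$ and budget $R_B$. For large $K$, at most $3\log K$ blocks are chosen.

Let $G$ be the concatenation of the words $ZZ$ over all chosen blocks. Each junction adds fewer than $m$ factors of length $m$. By (7) and (8),
$$p_G(m)\le K'\min(m,\nu)+K'\max(0,m-\nu)+15m\log K\le(K-2)m.$$

**Counting the right-special words.** For type A, the largest index $I$ satisfies $w_{I+1}>R_A$. Hence $I+1>\log R_A+\log\log R_A$. Since $R_A=\Theta(K)$, the number of listed type A words is
$$\tfrac12\sum_\tau\tau w_\tau\ \ge\ \tfrac12R_A(\log K+\log\log K)-O(K).$$

For type B, the largest index is at least $\log K-h-2$. Using $2^hR_B=K'+R_B$ and $4^h\log K=O(K)$, the number of listed type B words is
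$$2^{h-1}\sum_t(t-h+1)2^t\ \ge\ \tfrac12(K'+R_B)\log K-O(hK).$$

We have $R_A+R_B=K'$ and $R_B\log\log K=O(K)$. The two counts therefore add up to at least
$$K\log K+\tfrac12K\log\log K-O(K\log\log\log K).\tag{9}$$

**The infinite word.** Take every $G_k$ equal to $G$. This gives a uniformly recurrent word $x=G\circ x$. Let $q=|G|+1$. Lemma 12(2) gives $p_x(m)\le Km$ for $1\le m\le q$. For $m=qj+i>q$ with $0\le i<q$, Lemma 12(1) and induction give
$$p_x(m)\le(q-i)Kj+iK(j+1)=Km.$$
Since $G$ is a prefix of $x$, the value $s_x(\nu-1)$ is at least (9). By Lemma 12(3), this lower bound is preserved under $n\mapsto qn+q-1$, so it holds for infinitely many $n$. ∎

## Appendix B: Proof of Theorem 11

We use blocks whose freely chosen bits are concentrated near their two ends. A window one letter shorter than a block then sees substantially fewer words than a window holding the whole block.

**Free positions.** Let
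$$E_0=\{2^a,\ 3\cdot2^a:a\ge0\}.$$
Each interval $(i,2i]$ with $i\ge2$ contains exactly two elements of $E_0$. Consecutive elements have ratio at least $4/3$.

Starting from $N_0=0$ and the one-letter word $X_0=0$, we choose integers $\ell_k$ and $N_k$ and words $X_k$ inductively. They define
$$E=\bigcup_{k\ge1}\bigl(E_0\cap(N_{k-1},\ell_k]\bigr),\qquad f(i)=2^{|E\cap[1,i]|},\qquad B_k=f(\ell_k),\qquad N_k=B_k/2^k.$$
Once the earlier choices are fixed, $B_k$ grows as $\Omega(\ell_k^2)$. We can therefore choose $\ell_k>N_{k-1}$ so large that
$$N_k\ge4\ell_k,\qquad N_k\ge|X_{k-1}|,\qquad \omega(m)\ge4^k\ \text{ for all }m\ge N_k/2.$$

We have $1\in E$, $f(i)=O(i^2)$, and $f(4N_k)\le16B_k$. Moreover,
$$\sum_{i\ge1}\frac1{f(i)}<\infty.\tag{10}$$
Indeed, the range $(\ell_k,N_k]$ contributes at most $N_k/B_k=2^{-k}$. In the range $(N_k,\ell_{k+1}]$, every $i>2^aN_k$ satisfies $f(i)\ge4^aB_k$. That range therefore contributes at most $\sum_{a\ge0}2^aN_k/(4^aB_k)=2^{1-k}$.

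**The word.** Let $Y_k$ be the set of the $B_k$ binary words of length $\ell_k$ whose ones occur only at positions in $E$. A *block of level $k$* is a word
$$y\,0^{N_k-2\ell_k}\,\widetilde{y'},\qquad y,y'\in Y_k,$$
where $\widetilde{y'}$ is the reversal of $y'$. We call $y$ and $\widetilde{y'}$ its *ends*.

Let $V_k$ be the concatenation of all $B_k^2$ blocks of level $k$, each followed by $0^{N_k}$, and put
$$X_k=X_{k-1}\,0^{N_k}\,X_{k-1}\,0^{N_k}\,V_k.$$
The words $X_k$ converge to a recurrent word $x$, and
$$|X_k|\le4N_k+2N_kB_k^2\le6\cdot4^kN_k^3.$$

**Complexity bound.** Fix $m\ge1$, and choose $k$ with $N_{k-1}\le m<N_k$. The word $x$ consists of copies of $X_{k-1}$ and blocks of levels at least $k$, separated by runs of at least $N_k$ zeros. A window of length $m$ meets at most one of these pieces. There are three cases.

1. *The window meets no block of level at least $k$.* This gives at most $|X_{k-1}|+m=O(m^3\omega(m))$ words.

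2. *It meets such a block, but at most one of its ends.* Up to reversal, it is then a factor of a two-sided binary sequence whose ones lie in $E$. At most $4m$ starting positions not exceeding $3m$ allow the window to meet $E$, and each gives at most $f(4m)$ words. A window starting after $3m$ contains at most one element of $E$. This case gives at most $2(4m\,f(4m)+m+1)=O(m^3)$ words.

3. *It meets both ends of a block of level $j\ge k$.* Then $m>N_j-2\ell_j\ge N_j/2$. For $j>k$, we have $N_j/2\ge2\ell_j>N_k$, so necessarily $j=k$ and $m>N_k/2$. This gives at most $2N_kB_k^2=2\cdot4^kN_k^3=O(m^3\omega(m))$ words.

Hence $p_x(m)=O(m^3\omega(m))$.

**The jump.** Take $m=N_k-1$. Case 1 gives at most $2N_k$ words, and case 2 gives $O(N_kB_k)$ words.

In case 3, the window omits exactly the first $i$ or the last $i$ letters of the block, for some $1\le i<\ell_k$. Once the side and $i$ are fixed, there are at most $B_k^2/f(i)$ possible contents. By (10) and $N_k\le B_k$,
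$$p_x(N_k-1)=O(B_k^2),$$
with a constant independent of $k$.

Since $1\in E$, the $B_k^2$ blocks of level $k$ form pairs that differ only in their last letter. Hence
$$s_x(N_k-1)\ge B_k^2/2.$$
The ratio $p_x(N_k)/p_x(N_k-1)$ is therefore bounded away from $1$. ∎
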